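# Shock Waves from Gravitational Corner Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth asymptotically anti-de Sitter solution must satisfy infinitely many corner conditions relating its initial data to its boundary metric. We show that in four dimensions only the first is needed for the vacuum Einstein equation to have a solution. No symmetry or smallness is assumed. The solution is smooth on both sides of the ingoing null surface from the corner, and is unique among solutions of this kind. If exactly $p\ge1$ conditions hold, the metric is $C^{p-1,1}$ but not $C^p$, and we find the discontinuity in closed form. This answers a question of Horowitz and Wang. We also prove existence and uniqueness for the null initial value problem used in numerical holography. As an example, the AdS bubble of nothing can be evolved with a static boundary, and the result contains an impulsive gravitational wave.

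## 1 Introduction

One might fear that if initial data and a boundary metric do not fit together at infinity, the resulting asymptotically anti-de Sitter (AdS) spacetime is spoiled everywhere outside the domain of dependence. We will show that the damage is confined to a single null surface.

Horowitz and Wang [1] emphasized that initial data fix every time derivative of the boundary conformal metric at the corner where the two meet. They asked what happens when these corner conditions fail. They expected a shock wave, but left open whether the loss of smoothness spreads behind it. If it did, string corrections could invalidate the solution throughout the future of the corner.

The existing theorems do not decide this. Friedrich's existence theorem [2,3] assumes all of the corner conditions, and the later constructions [4,5,6] also assume compatible data. Enciso and Kamran [7] allow finitely many conditions, as well as rougher data and higher dimensions. In four dimensions they obtain $k\ge1$ derivatives from $p\ge 2k+17$ conditions, and they do not locate the singularity.

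The answer can be anticipated from a linear example. A homogeneous traceless perturbation of Poincaré AdS$_4$ obeys $\varphi_{tt}=\varphi_{zz}-2\varphi_z/z$, where the boundary is at $z=0$. The ingoing solution with boundary value $F(t)$ is

$$
\varphi=F(v)+zF'(v),\qquad v=t-z. \tag{1.1}
$$

Take zero initial data and $F=t^{p+1}$ for $t>0$, so that $p$ corner conditions hold. Then $\varphi$ is smooth except at $v=0$, where its $p$-th derivative jumps by an amount proportional to $z$. The bulk field is one derivative rougher than its boundary value, and for $p=0$ it is discontinuous. All of these features survive in the full theory.

To state the result, set the AdS radius to one. A metric is *conformally smooth* if $\Omega^2g$ extends smoothly and nondegenerately to the boundary, where $\Omega$ is a defining function. We take the same vacuum initial data as [2,3]. The initial surface $\Sigma$ is orientable and meets the boundary orthogonally in a compact surface $S$. Its rescaled metric, extrinsic curvature and Weyl tensor are smooth up to $S$. Such data have a conformally smooth evolution $g^-$ for a suitable boundary metric. Let $N$ be the ingoing null surface from $S$. The region between $\Sigma$ and $N$ does not depend on the choice of that boundary metric.

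Fix a metric $q_0$ in the conformal class that the initial data induce on $S$. Near $S$, any boundary conformal metric inducing this class has a unique normal form

$$
\gamma=-dt^2+q_{AB}(t,x)\,dx^Adx^B,\qquad q(0)=q_0,\qquad \det q=\det q_0 . \tag{1.2}
$$

This is the gauge of [8]. To reach it, solve the conformally invariant hyperbolic equation $\nabla_i(|dt|\nabla^it)=0$ with $t=0$ and $|dt|=1$ on $S$. Then rescale so that $|dt|=1$ everywhere, and carry $x^A$ along $\nabla t$. Let $q^-$ be the normal form for $g^-$. The *$k$-th corner condition* is $\partial_t^kq=\partial_t^kq^-$ at $t=0$.

In the bulk we use Bondi coordinates. Let $v$ label the ingoing null surfaces, with $v=t$ on the boundary, so that $N$ is $v=0$. Keep $x^A$ constant along their generators, and let $r$ be the areal radius. Then

$$
ds^2=-\frac Vr e^{2\beta}dv^2+2e^{2\beta}dv\,dr+r^2h_{AB}(dx^A-U^Adv)(dx^B-U^Bdv), \tag{1.3}
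$$

with $\det h=\det q_0$. Put $z=1/r$ and $W=z^3V$. For a conformally smooth solution, $h,\beta,U,W$ are smooth up to $z=0$, where they equal $q,0,0,1$. The expansion of $N$ stays negative by the Raychaudhuri equation, so these coordinates are valid along $N$ as long as it is smooth and embedded.

On traceless tensors $j_{AB}$, let $\mathcal Dj$ be the traceless part of $\partial_rj$. This is the natural metric connection along the generators. Let $\mathcal P$ denote parallel transport by $\mathcal D$ from $S$.

We call a solution *piecewise smooth* if its rescaled metric is continuous across $N$, is smooth up to $N$ and the boundary from each side, and Einstein's equation holds in the sense of distributions. Square brackets denote the jump across $N$, future minus past.

**Theorem 1.** *Let $q(t)$, $t\ge0$, be any smooth boundary metric of the form (1.2).*

*(a) A piecewise smooth solution with the given initial data and this boundary metric exists if and only if the first corner condition holds. It exists in a neighborhood of $S$, and of every portion $0\le z<z_1$ of $N$ such that $N$ is embedded and $g^-$ is smooth for $z\le z_1$. Any two such solutions are isometric near this portion of $N$.*

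*(b) Suppose that exactly the first $p\ge1$ conditions hold, so that $q-q^-=\Delta\,t^{p+1}/(p+1)!+O(t^{p+2})$ with $\Delta\not\equiv0$. Then the rescaled metric is $C^{p-1,1}$ in Bondi coordinates, and*

$$
[\partial_v^p h_{AB}]=\frac1r\,(\mathcal P\Delta)_{AB}. \tag{1.4}
$$

*At a point of a generator on which $\Delta\ne0$, no change of coordinates that is $C^1$, and $C^2$ away from $N$, makes the metric $C^p$.*

Here $C^{p-1,1}$ means that the derivatives of order $p-1$ are Lipschitz. For $p=1$ the curvature contains a delta function, and for $p=2$ it has a step. The upper bound $C^p$ noted in [1] is never attained.

The main step is a theorem about data on $N$. Up to the choice of radial coordinate, this is the problem solved numerically in time dependent holography [9]. Let $W_3$ and $U_3^A$ be the coefficients of $z^3$ in $W$ and $U^A$.

**Theorem 2.** *Let $q(t)$ be a smooth boundary metric of the form (1.2). Let $h$ be a smooth metric on the cross-sections $0\le z\le z_1$ of $N$, with $\det h=\det q_0$, such that*

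$$
h=q+z\,\dot q+\tfrac14z^2|\dot q|^2q+O(z^3) \tag{1.5}
$$

*with $q$ and $\dot q$ evaluated at $t=0$. Let $W_3$ and $U_3^A$ be any smooth fields on $S$. Then there is a conformally smooth solution with these data on the future side of $N$, in a neighborhood of $0\le z<z_1$. Any two such solutions agree near $N$. Condition (1.5) is necessary.*

Data on a null surface and a timelike boundary have been treated for linear waves in AdS [10] and for quasilinear scalar waves [11]. Santos [12] recently proved an existence theorem for the Bondi equations with compatible data on a cone and an inner worldtube. In Theorem 2 the timelike surface is conformal infinity, where the equations are singular.

The expansion (1.5) is known from the formal analyses in [8,13]. The idea of reducing a null problem to a spacelike one through Taylor series is due to Rendall [14], and existence along a whole null surface was obtained for $\Lambda=0$ by Luk [15]. Impulsive waves without symmetry were constructed by Luk and Rodnianski [16], for $\Lambda=0$ and without a boundary. The junction conditions and transport law for discontinuities used below are classical [17,18].

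The new step is to solve Einstein's equation backward from $N$ all the way into the corner. This produces auxiliary initial data which have the required geometry on $N$ and satisfy every corner condition for the new boundary metric. We do this in Sec. 2. In Sec. 3 we find the discontinuity and complete both proofs. Sec. 4 treats the two examples of [1].

## 2 Evolution from a null surface

A function is *flat* on a set if it vanishes there with all its derivatives. Let $E_{\mu\nu}=G_{\mu\nu}-3g_{\mu\nu}$. For a conformally smooth metric, $z^2E$ is smooth up to the boundary. We call $g$ a *formal solution* on a set if $z^2E$ is flat there. Borel's lemma will be used to turn Taylor series into smooth fields.

We rely on three known results.

**Friedrich's theorem** ([2]; see also Theorem 3.1 of [3]). Let $g_*$ be conformally smooth and a formal solution at $S$. Suppose it induces data satisfying the constraints on a spacelike surface that meets the boundary orthogonally at $S$. Then near $S$ there is a conformally smooth solution with the same initial data and boundary conformal metric as $g_*$, unique up to diffeomorphism. Between the initial surface and $N$, it is the only development of the initial data that is conformally smooth up to $N$ and $S$.

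The existence of $g_*$ is the geometric statement of Friedrich's smoothness and corner conditions. He states the theorem for complete data. It is proved by means of a symmetric hyperbolic system with local boundary conditions, so by finite speed of propagation it applies to data in a collar of $S$. This is the form we use.

**The Fefferman–Graham expansion** ([19], Theorem 4.8). Given a three dimensional metric $\gamma$ and a traceless conserved tensor $T$, there is a unique power series solution

$$
ds^2=y^{-2}\big(dy^2+\gamma+y^2\gamma^{(2)}+y^3T+\cdots\big). \tag{2.1}
$$

Its coefficients are universal polynomials in $\gamma^{-1}$, $\gamma$, $T$ and their derivatives. Every conformally smooth solution has such an expansion.

**The Bondi hierarchy** [20,8,13]. For the metric (1.3), the equations $E_{r\mu}=0$ and the traceless part of $E_{AB}=0$ take the form

$$
\partial_r\beta=\frac r{16}|\partial_rh|^2,\qquad
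\partial_r\big(r^4e^{-2\beta}h_{AB}\partial_rU^B\big)=\mathcal F_A[h,\beta],\qquad
\partial_rV=\mathcal G[h,\beta,U], \tag{2.2}
$$

$$
\mathcal D(r\,\partial_vh)=\mathcal H[h,\beta,U,V]. \tag{2.3}
$$

The right hand sides contain no $v$ derivatives, and their explicit dependence on $r$ is through powers. If these equations hold, the Bianchi identity gives in turn

$$
h^{AB}E_{AB}=0,\qquad \partial_r(r^2E_{vA})=0,\qquad \partial_r(r^2E_{vv})=0, \tag{2.4}
$$

where the last relation uses $E_{vA}=0$. By (2.2), the fields $\beta,U,V$ on $N$ are determined by $h$, $W_3$ and $U_3$.

### 2.1 The expansion at the corner

**Lemma 1.** *Every formal solution at $S$ satisfies (1.5), as an identity between Taylor series in $v$. Conversely, given the data of Theorem 2, there is a formal solution at $S$ with boundary metric $q$, the given $W_3$ and $U_3$, and the given Taylor series of $h$ on $N$.*

*Proof.* We use (2.1). Let $\hat T_{AB}$ be the part of $T_{AB}$ that is traceless with respect to $q$. Conservation of $T$ reads

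$$
\partial_tT_{tt}=D^AT_{tA}-\tfrac12\dot q_{AB}\hat T^{AB},\qquad
\partial_tT_{tA}=D^B\hat T_{AB}+\tfrac12D_AT_{tt}, \tag{2.5}
$$

where $D$ is the derivative of $q$. This is a linear hyperbolic system. So we can freely choose $\hat T(t)$ and the initial values of $T_{tt}$ and $T_{tA}$.

Transform to Bondi coordinates. Each Taylor coefficient at $S$ of $h,\beta,U,W$ is then a universal polynomial in $q_0^{-1}$, the Taylor coefficients of $q$ and the free data, and their $x$ derivatives. Give $\partial_t^kq$ weight $k$, $\partial_t^kT$ weight $k+3$, and $\partial_A$ weight one. A dilation of all four coordinates preserves both gauges. Hence the coefficient of $v^iz^j$ is homogeneous of weight $m=i+j$.

It follows that this coefficient involves no data of weight above $m$, and that data of weight $m$ enter it linearly and undifferentiated. Their contribution can therefore be read off from $x$-independent linear perturbations of Poincaré AdS.

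The perturbations with constant $T_{tt}$ and $T_{tA}$ are linearized boosted black branes. They contribute

$$
W_3=-\tfrac32T_{tt},\qquad U_3^A=-q^{AB}T_{tB}, \tag{2.6}
$$

and do not change $h$. The traceless perturbations change only $h$. Those of degree $m$ are

$$
\varphi=c_+\big(v^m+mzv^{m-1}\big)+c_-\big(u^m-mzu^{m-1}\big),\qquad u=t+z. \tag{2.7}
$$

Their boundary value is $(c_++c_-)t^m$. Their contribution to $\hat T$ is $\frac13(c_+-c_-)\,\partial_t^3t^m$. For $m\geq 2$ their value on $N$ is

$$
\varphi|_N=c_-\,2^{m-1}(2-m)\,z^m. \tag{2.8}
$$

The coefficients of $z$ and $z^2$ in $h|_N$ are tensors on $S$ of weights one and two. For $m=1$ we have $\varphi\propto v+z$, so the first is $\dot q$. By (2.8), the second does not involve the traceless part of $\ddot q$. The only other candidates are built from the Ricci tensor of $q_0$ and the square of $\dot q$, and in two dimensions these are pure trace. The trace is fixed by $\det h=\det q_0$. This proves (1.5). Since it is a universal identity, it holds to all orders in $v$.

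For the converse, first use (2.6) to choose $T_{tt}(0)$ and $T_{tA}(0)$. For $m\ge3$, changing $\partial_t^{m-3}\hat T$ at fixed $q$ changes $c_-$, and the coefficient of $c_-$ in (2.8) is nonzero. So we can choose these derivatives one after another to match the traceless part of each coefficient of $h|_N$. The traces then match by the determinant condition. ∎

### 2.2 The expansion along the null surface

**Lemma 2.** *Suppose a metric of the form (1.3) is a formal solution at a cross-section $C$ of $N$, which is either $S$ or a surface of constant finite $r$. Then its Taylor coefficients in $v$ can be changed by fields flat at $C$, without changing $h|_N$, to give a formal solution along $N$.*

*Proof.* Proceed in order of $k=0,1,2,\dots$. Solve the $v^k$ terms of the three equations (2.2), in turn, for the $v^k$ coefficients of $\beta$, $U$ and $V$. Then solve the $v^k$ term of (2.3) for the traceless part of the $v^{k+1}$ coefficient of $h$. Its trace is fixed by the determinant condition.

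At each stage the required correction obeys one of

$$
\partial_r\delta\beta=s,\qquad \partial_r(r^4e^{-2\beta}h\,\partial_r\delta U)=s,\qquad \partial_r\delta V=s,\qquad \mathcal D(r\,\delta h)=s .
$$

The source $s$ is flat at $C$, because the equations hold to all orders there and the earlier corrections were flat. Integrating from $C$ gives a flat correction. This is also true for $C=S$, since multiplication by powers of $z$ preserves flatness.

The remaining components of $E$ are flat at $C$ and obey (2.4) to all orders in $v$. Hence they vanish to all orders in $v$ along $N$. ∎

Now take the data of Theorem 2, and extend $q$ smoothly to $t<0$. Choose a metric of the form (1.3) with boundary metric $q$, the given $h$ on $N$, and the Taylor series of Lemma 1 at $S$. Apply Lemma 2 with $C=S$. We obtain a conformally smooth metric $g_0$, defined for small $|v|$ and $0\le z\le z_1$, which has the required data and is a formal solution along $N$.

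### 2.3 Solving backward into the corner

In this subsection $t$ denotes $v+z$.

**Lemma 3.** *On a neighborhood of $S$ in $t\ge0$ there is a conformally smooth metric $\tilde g$ which equals $g_0$ for $v\ge0$ and solves Einstein's equation exactly for $v\le0$.*

*Proof.* We work close to $S$, where $z^2g_0$ is close to $-dt^2+dz^2+q_0$.

*Step 1: a second null surface.* Let $S_*$ be the cross-section $z=z_*$ of $N$, with $z_*$ small, and let $N'$ be the other null surface through $S_*$. Its expansion is nonzero, since the area element is $z^{-2}\sqrt{\det q_0}$ and $z$ varies along its generators. So near $S_*$ we can also put $g_0$ in Bondi form relative to $N'$.

Lemma 2 gives a correction in the form of a Taylor series off $N'$, with coefficients flat at $S_*$. Sum this series in coordinates in which both $N$ and $N'$ are coordinate surfaces, and cut it off away from $S_*$. The sum is flat on $N$. Adding it to $g_0$ gives a metric $g_1$ which equals $g_0$ near $S$. It is a formal solution on $N$, and on $N'$ near $S_*$, and both surfaces remain null.

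*Step 2: the reduced equation.* Define

$$
Q(g)_{\mu\nu}=R_{\mu\nu}+3g_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)},\qquad
\xi^\mu=g^{\alpha\beta}\big(\Gamma^\mu_{\alpha\beta}[g]-\Gamma^\mu_{\alpha\beta}[g_1]\big).
$$

For small $\epsilon$, let $K$ be the part of the strip $-2\epsilon\le v\le0$ that lies to the past of $N'$. Let $\theta$ be a smooth function equal to one on $[-1,\infty)$ and zero on $(-\infty,-2]$. Put $f_\epsilon=\theta(v/\epsilon)Q(g_1)$ in $K$, and $f_\epsilon=0$ elsewhere. This is smooth for $z>0$, because $Q(g_1)$ is flat on $N$ and $N'$.

We will solve $Q(g)=Q(g_1)-f_\epsilon$ for $g=g_1+z^{-2}w$. With $\bar g=z^2g$, and $\bar\nabla$ the derivative of $z^2g_1$, this equation has the form

$$
\bar g^{\alpha\beta}\bar\nabla_\alpha\bar\nabla_\beta w
=z^{-2}\mathsf a\,w+z^{-1}\mathsf b\,\bar\nabla w+\mathsf c\,\bar\nabla w\,\bar\nabla w+2f_\epsilon . \tag{2.9}
$$

The coefficients $\mathsf a,\mathsf b,\mathsf c$ are smooth functions of position and of $w$, up to $z=0$.

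Use the time function $\tau=t+z/2=v+3z/2$, and let $\tau_*\le\frac12$ be its value on $S_*$. We solve (2.9) backward from $\tau_*$, with zero data, down to $\tau=\epsilon/10$. By causality $w$ vanishes for $v\ge0$. So on the support of $w$ and of $f_\epsilon$,

$$
z\ge\tfrac23\tau . \tag{2.10}
$$

In particular $z\ge\epsilon/15$. Since $z^2Q(g_1)$ is flat on $N$, every derivative of $f_\epsilon$ is $O(\epsilon^n)$ for every $n$. We write this as $O(\epsilon^\infty)$.

*Step 3: the estimate.* Divide the time interval into pieces $\sigma/2\le\tau\le\sigma$, and on each piece rescale all lengths by $1/\sigma$. By (2.10), the coefficients of the rescaled equation and all their derivatives are bounded on the support of $w$, uniformly in $\sigma$. Extend them outside this region with the same bounds. By finite speed of propagation this does not affect $w$.

The standard energy estimate for quasilinear wave equations now applies on each piece. For each large $k$, if the data and source are small enough in $H^k$, the solution exists across the piece, with norm at most $C_k$ times the sum of their norms. Neither $C_k$ nor the smallness threshold depends on $\sigma$.

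There are $O(\log(1/\epsilon))$ pieces, so the total amplification is at most a fixed power of $1/\epsilon$, depending on $k$. The source is $O(\epsilon^\infty)$. Hence for all $\epsilon$ below some $\epsilon_0$ there is a smooth solution $w_\epsilon$ on $\epsilon/10\le\tau\le\tau_*$, and each of its derivatives is $O(\epsilon^\infty)$.

*Step 4: removing the cutoff.* Consider

$$
R_\epsilon=\{\,\epsilon/10\le\tau\le\tau_*,\ \ v+\epsilon\tau\ge-\epsilon/2\,\}.
$$

Here $v\geq-\epsilon$, so $\theta=1$. On the surface $v+\epsilon\tau=-\epsilon/2$, the squared norm of $d(v+\epsilon\tau)$ is $2\epsilon\,\bar g^{-1}(dv,d\tau)+O(\epsilon^2)$. This is negative, since $\bar g^{-1}(dv,d\tau)$ is close to $-3/2$. So future directed causal curves cannot leave $R_\epsilon$ before reaching $\tau_*$.

In the part of $R_\epsilon$ outside $K$, causality gives $w_\epsilon=0$, and so $\xi=0$. In the part inside $K$ we have $Q(g)=0$, and the Bianchi identity gives $\Box\xi_\mu+R_\mu{}^\nu\xi_\nu=0$. Thus $\xi$ obeys this equation throughout $R_\epsilon$, with zero final data. It therefore vanishes, and $g$ solves Einstein's equation in $R_\epsilon\cap K$.

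If $\epsilon'<\epsilon$, then in $v\le0$ the intersection $R_\epsilon\cap R_{\epsilon'}$ is $R_{\epsilon'}$ cut off at $\tau=\epsilon/10$. On it, $w_\epsilon$ and $w_{\epsilon'}$ solve the same equation with the same final data. They therefore agree, and all the $w_\epsilon$ define a single tensor $w$ on the union of the $R_\epsilon$.

A point with $t\ge0$ and $v\le0$ has $|v|\le z\le2\tau$. If $\tau>0$ is small, it therefore lies in $R_{5\tau}$. So $w$ is defined at all such points near $S$, and each derivative of $w$ is $O(\tau^\infty)$. Thus $w$ extends smoothly to $S$. We take $\tilde g=g_1+z^{-2}w$. ∎

### 2.4 Existence

The metric $\tilde g$ has boundary metric $q$ and is a formal solution at $S$. Its data on $t=0$ satisfy the constraints, and this surface meets the boundary orthogonally. Friedrich's theorem gives a conformally smooth solution $g'$ near $S$ with boundary metric $q$. On the past side of $N$, it is isometric to $\tilde g$.

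The Taylor series of the Bondi fields along $N$ is determined by the Taylor series of the metric along $N$. Indeed, the coordinates are constructed from a Cauchy problem at $S$ and transport equations along the generators. So in Bondi coordinates $g'$ has the same Taylor series along $N$ as $g_0$. This proves existence near $S$.

To continue along $N$, choose $z_2$ small enough that $g'$ is defined for $z\le2z_2$ and small $v\ge0$. Let $g_2$ equal $g'$ for $z\le z_2$, $v\ge0$, and equal $g_0$ for $z\ge2z_2$ or $v\le0$, interpolating in between. This is a formal solution along $N$.

Now solve (2.9) forward in time, with $g_2$ in place of $g_1$. Use the time function $v+\kappa z$, with $\kappa>0$ small. Take as source $Q(g_2)$ in $v\ge0$, cut off smoothly between $v=\epsilon z_1$ and $v=2\epsilon z_1$. It vanishes for $z\le z_2$, so we can start with zero data at time $\kappa z_2$. Only a compact part of the interior is then involved, and the coefficients are regular there.

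The source is $O(\epsilon^\infty)$. So for small $\epsilon$ the solution exists in the whole region $0\le v\le\epsilon(z_1-z)$, and the future boundary of this region is spacelike. As before, $w$ is flat on $N$ and $\xi=0$. This proves the existence statement of Theorem 2. The necessity of (1.5) follows from Lemma 1.

## 3 The shock

### 3.1 Jumps across the null surface

Suppose two metrics differ by $v^mJ/m!+O(v^{m+1})$, with $m\ge1$, and let $L_\mu=\partial_\mu v$. Since $L$ is null on $N$, their Ricci tensors differ at order $v^{m-2}$ by a multiple of

$$
L^\lambda J_{\lambda(\mu}L_{\nu)}-\tfrac12J^\lambda{}_\lambda L_\mu L_\nu .
$$

For $m=1$, this is the coefficient of $\delta(v)$ in the Ricci tensor of the metric obtained by joining them along $N$. It vanishes if and only if

$$
J_{rr}=0,\qquad J_{rA}=0,\qquad h^{AB}J_{AB}=0. \tag{3.1}
$$

These are the usual junction conditions [18]. They involve only the pullback of $J$ to $N$.

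**Lemma 4.** *Let $g^\pm$ be formal solutions along $N$, each in Bondi coordinates. Suppose $h$ and $\beta$ agree through order $v^k$, and $U$ and $V$ agree through order $v^{k-1}$. If $k=0$, suppose also that $g^\pm$ are the two sides of a piecewise smooth solution. Then $U$ and $V$ agree through order $v^k$.*

*Proof.* Define a vector field tangent to $N$ by

$$
\zeta=[\partial_v^kU^A]\,\partial_A+\frac{[\partial_v^kV]}{2r}\,\partial_r .
$$

Let $\Phi$ shift the coordinates by $v^{k+1}\zeta/(k+1)!$. From (1.3), $\Phi^*g^+-g^-=O(v^{k+1})$. The pullback to $N$ of the corresponding $J$ is

$$
r^2[\partial_v^{k+1}h]+\mathcal L_\zeta(r^2h). \tag{3.2}
$$

For $k\ge1$, conditions (3.1) hold because both metrics are formal solutions. For $k=0$, the map that joins the two sides is the identity on $N$. Continuity of the metric forces it to agree with $\Phi$ up to $O(v^2)$, and such terms do not affect (3.2). So (3.1) holds in this case too.

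The first term of (3.2) has no $r$ components, and is traceless by the determinant condition. So the second term satisfies (3.1) by itself, which gives

$$
h_{AB}\,\partial_r\zeta^B=0,\qquad 4\zeta^r/r+2D_A\zeta^A=0,
$$

where $D$ is now the derivative of $h$. Since $U$ vanishes on the boundary, so does $\zeta^A$. Hence $\zeta^A=0$, and then $\zeta^r=0$. ∎

**Lemma 5.** *Let $g^\pm$ be formal solutions along $N$ with the same Bondi fields on $N$. Suppose $q^+-q^-=\Delta\,t^{p+1}/(p+1)!+O(t^{p+2})$, with $p\ge1$. Then all the Bondi fields agree through order $v^{p-1}$, and (1.4) holds.*

*Proof.* Let $1\le k\le p$, and assume the fields agree through order $v^{k-1}$. Then $j=[\partial_v^kh]$ is traceless. Apply $\partial_v^{k-1}$ to (2.3) and take the jump. Only the highest derivative survives, so

$$
\mathcal D(rj)=0 .
$$

By Lemma 1, $h=q+z\dot q+O(z^2)$ to all orders in $v$. Since $[\partial_t^kq]=0$, it follows that $rj$ tends to $[\partial_t^{k+1}q]$ at $S$.

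For $k=p$ this is (1.4). For $k<p$ it gives $j=0$. The first equation of (2.2) then gives $[\partial_v^k\beta]=0$, and Lemma 4 completes the induction. ∎

### 3.2 Proofs of the theorems

*Uniqueness in Theorem 2.* Two solutions with the same data have the same Bondi fields on $N$ as $g_0$. By Lemma 5, applied for every $p$ with $\Delta=0$, both have the same Taylor series along $N$ as $g_0$. Each can therefore be joined smoothly to the part $v\le0$ of $\tilde g$.

This gives two conformally smooth solutions with the same initial data and boundary metric. By Friedrich's theorem they are isometric near $S$, so their Bondi fields agree there. Farther along $N$, uniqueness is that of the ordinary characteristic initial value problem in the interior [14].

*Theorem 1(a).* Suppose $\dot q=\dot q^-$ at $t=0$. The fields $h$, $W_3$, $U_3$ of $g^-$ on $N$ satisfy (1.5) for $q^-$, and hence for $q$. Theorem 2 gives a solution $g^+$ in $v\ge0$ with these data and boundary metric $q$.

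Join $g^+$ to $g^-$ in Bondi coordinates. By (2.2) the metric is continuous. The pullback of $J$ to $N$ is $r^2[\partial_vh]$, which satisfies (3.1). So the Ricci tensor has no delta function, and we have a piecewise smooth solution.

Conversely, consider any piecewise smooth solution. Its past side is $g^-$, by the last statement of Friedrich's theorem. The two sides induce the same degenerate metric on $N$, so they have the same $h$ there. By (1.5), $\dot q=\dot q^-$ at $t=0$. The two sides also have the same $\beta$ by (2.2), and the same $U$ and $V$ by Lemma 4. The uniqueness in Theorem 2 now determines the future side.

*Theorem 1(b).* Lemma 5 gives (1.4), and shows that the derivatives through order $p-1$ are continuous. Since the metric is smooth on each side, it is $C^{p-1,1}$.

Suppose a coordinate change $\psi$ of the stated kind gave a $C^p$ metric $g'$. Away from $N$,

$$
\partial_\mu\partial_\nu\psi^a=\Gamma^\lambda_{\mu\nu}\partial_\lambda\psi^a-\Gamma'^a_{bc}\,\partial_\mu\psi^b\partial_\nu\psi^c .
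$$

Repeated use of this equation shows that $\psi$ is $C^p$, and is $C^{p+1}$ up to $N$ from each side. Therefore $[\partial_v^p\partial_A\psi]=\partial_A[\partial_v^p\psi]=0$. Since $g_{AB}=g'_{ab}\partial_A\psi^a\partial_B\psi^b$, we get $[\partial_v^pg_{AB}]=0$. This contradicts (1.4). ∎

The most singular part of the curvature follows at once. Jumps in $\beta$, $U$ and $V$ do not contribute to it, and

$$
R_{vAvB}=-\frac r2\,(\mathcal P\Delta)_{AB}\;\partial_v^2\Big(\frac{v^p\,\Theta(v)}{p!}\Big)+\text{less singular terms}, \tag{3.3}
$$

where $\Theta$ is the step function. This is a null (type N) Weyl tensor. Its polarization is parallel transported, and its amplitude varies as the inverse square root of the area.

### 3.3 The boundary stress tensor

The stress tensor is $3T/16\pi G$. By Theorem 1 it is smooth for $t\ge0$, so it has a finite limit as $t\to0^+$. We can compare this limit with the value for $g^-$.

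For $p\ge2$, the two solutions have the same data of weight at most $p$, and the same initial $T_{tt}$ and $T_{tA}$. At weight $p+1$ they differ by (2.7), with $c_-=0$ because they agree on $N$. Hence

$$
[\partial_t^{p-2}\hat T_{AB}]=\tfrac13\Delta_{AB}. \tag{3.4}
$$

For $p=1$, the weight argument of Lemma 1 gives, at every time,

$$
T_{tt}=-\tfrac23W_3+\lambda_1\,\dot q^{AB}\ddot q_{AB}+\cdots,\qquad
T_{tA}=-q_{AB}U_3^B+\lambda_2\,D^B\ddot q_{AB}+\cdots .
$$

Indices are raised with $q$, the omitted terms involve only $q$ and $\dot q$, and $\lambda_1,\lambda_2$ are universal constants.

To find the constants, differentiate in $t$ and take the jump in a case with $p=2$. There $[\partial_vW_3]=[\partial_vU_3]=0$ by Lemma 5. Comparing with (2.5) and (3.4) gives $\lambda_1=-1/6$ and $\lambda_2=1/3$. So for $p=1$,

$$
[T_{tt}]=-\tfrac16\,\dot q^{AB}\Delta_{AB},\qquad [T_{tA}]=\tfrac13D^B\Delta_{AB}. \tag{3.5}
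$$

## 4 Examples

Consider first the AdS bubble of nothing,

$$
ds^2=f\,d\chi^2+\frac{d\rho^2}{f}+\rho^2(-d\eta^2+\cosh^2\!\eta\,d\phi^2),\qquad f=\rho^2+1-\frac M\rho ,
$$

with initial data at $\eta=0$. As pointed out in [1], these data have no smooth evolution with the static boundary $-dt^2+d\chi^2+d\phi^2$.

In the normal form (1.2), the boundary of the bubble has $q^-=\mathrm{diag}(1/\cosh\eta,\cosh\eta)$, with $t=\eta+O(\eta^3)$. Comparing with the static metric gives $p=1$ and $\Delta=\mathrm{diag}(1,-1)$. So the static evolution exists as a piecewise smooth solution, and it contains an impulsive wave. The wave travels along

$$
\eta=\eta_N(\rho)=\int_\rho^\infty\frac{d\rho'}{\rho'\sqrt{f(\rho')}},\qquad\text{on which}\qquad r^2=\rho\sqrt f\,\cosh\eta_N .
$$

Write $h=\mathrm{diag}(e^b,e^{-b})$. The tensor $\mathrm{diag}(e^b,-e^{-b})$ is parallel along $N$, so (1.4) becomes

$$
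[\partial_vb]=1/r. \tag{4.1}
$$

For $M>0$, the amplitude grows like $(\rho-\rho_0)^{-1/4}$ as the wave approaches the minimal circle at $\rho=\rho_0$. By (3.5), the energy density does not jump.

The case $M=0$ gives an exact check. Then $\sinh\eta_N=1/\rho$, and on $N$ one finds $r^2=f$, $b=0$ and $W=1$. These are the null data of Poincaré AdS, which is therefore the solution behind the wave. It has $\partial_vb=0$.

Ahead of the wave, $e^b=f/r^2$ and $\eta=\eta_N(\rho)+v+O(v^3)$. Differentiating $r^2=\rho\sqrt f\cosh\eta$ at fixed $r$ gives $\partial_v\rho=-\sqrt f/2\rho$ on $N$. Hence $\partial_vb=-1/r$ on the past side, in agreement with (4.1). This spacetime is an expanding impulsive wave of the cut and paste type introduced by Penrose [21,22].

The second example of [1] is the AdS soliton with a term $a_2/\rho^2$ added to $g_{\chi\chi}$ in the initial data. Its compatible boundary metric was found there to be $-dt^2+d\chi^2+(1+a_2t^4/3+\cdots)d\phi^2$. If $a_2\neq0$ and we impose a static boundary, then $p=3$ and $\Delta=4a_2\,\mathrm{diag}(1,-1)$. The solution is $C^{2,1}$, with

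$$
[\partial_v^3b]=4a_2/r .
$$

The curvature is continuous and its first derivative jumps. Both examples satisfy far too few corner conditions for the theorem of [7] to apply.

## 5 Discussion

We have shown that the corner conditions beyond the first do not obstruct evolution. Each one that is satisfied removes one order of discontinuity from a single ingoing wave front. Behind the front, every derivative of the curvature is bounded all the way up to $N$. So higher derivative corrections, evaluated on this solution, do not diverge in the region behind the front where it has been constructed. This rules out the more damaging of the two possibilities raised in [1].

The corrections on $N$ itself are a separate matter. The leading singularity (3.3) is null, as it is for the familiar exact shock waves. But it can be contracted with the background curvature, and we do not claim that all corrections vanish there.

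For the dual field theory, the result supports the expectation that a semiclassical state can be evolved with a freely chosen metric. The state is accompanied by the spatial conformal metric and its first time derivative. All higher derivatives can be changed, and the stress tensor remains finite for $t>0$ with a finite limit at $t=0$. Theorem 1 also covers a boundary deformation that is switched on as $t^n$, with $n\ge2$, starting from any smooth solution.

Several questions remain. Our solutions are local in time, and follow the wave only until it reaches a caustic. In particular, we have not determined whether the bubble with a static boundary expands forever. Uniqueness has been proved among piecewise smooth solutions. It is natural to expect that they are also the limits of smooth solutions in which the boundary metric is changed over a short time, but we have not proved this. Finally, the loss of exactly one derivative in (1.1) is special to four dimensions, and it would be interesting to find the corresponding nonlinear statement in higher dimensions.
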